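# The Bichteler–Dellacherie Theorem for Cylindrical Semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which cylindrical semimartingales in the dual of a locally convex space $\Phi$ are good integrators. The answer is a condition on the characteristics of their one-dimensional projections. If $\Phi$ is nuclear, it holds for every cylindrical semimartingale that depends continuously on the test function, which answers a question of Fonseca-Mora. If $\Phi$ is a Hilbert space, the good integrators are exactly the processes that, under an equivalent probability, are the sum of a cylindrical square integrable martingale with dominated brackets and a genuine process of square integrable variation. We identify all separable Banach spaces on which this description is valid. Finally, we prove that Lipschitz stochastic evolution equations driven by an arbitrary good integrator are well posed, and we prove a functional limit theorem for their solutions. No moments, independence of increments or compactness of the coefficients are assumed.

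## 1. Introduction

The theorem of Bichteler [2] and Dellacherie [6] identifies real semimartingales with good integrators, that is, with the processes whose elementary stochastic integral is continuous in probability. The noise in a stochastic partial differential equation is usually only a *cylindrical* semimartingale: a real semimartingale $X(\phi)$ depending linearly on a test function $\phi\in\Phi$. Such a process need not be a good integrator. One would therefore like to know which cylindrical semimartingales can drive an equation, and what their structure is.

Fonseca-Mora [8] began a systematic study of cylindrical semimartingales on nuclear spaces, with stochastic integration, stochastic partial differential equations and functional limit theorems as its intended applications. In the subsequent works [9, 10, 11] the good integrator property had to be assumed. The Riemann representation, the stochastic Fubini theorem and the vector-valued integral all depend on it, and whether it is automatic is left open in [10, Sect. 4.1] and [11, Sect. 1].

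In Banach spaces the same property defines the standard $H^{\#}$-semimartingales of Kurtz and Protter [18], whose existence and convergence results for infinite-dimensional solutions use a compactness condition on the coefficient. For cylindrical Lévy processes in Hilbert spaces, the integral was constructed by Jakubowski and Riedle [16] and by Bodó and Riedle [5]. Lipschitz evolution equations with that noise were solved recently by Bodó, Cox, Jakubowski and Riedle [4]. We treat these problems for general cylindrical semimartingales.

Section 2 fixes the notation, and Sect. 3 contains estimates for characteristics whose constants do not depend on the dimension. In Sect. 4 we prove our main results on integrators.

* Theorem 4.1 shows that $X$ is a good integrator if and only if the differential characteristics of $X(\phi)$, maximized over a small neighborhood of zero and then integrated in time, are small in probability. It also constructs Hilbert space valued integrals for every good integrator.
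* Theorem 4.3 shows that on a nuclear space the condition follows from continuity of $\phi\mapsto X(\phi)$. This settles the question above, and it characterizes nuclearity among Fréchet spaces (Corollary 4.6).
* Theorem 4.8 is the Bichteler–Dellacherie decomposition. It holds on all Hilbert and nuclear spaces. On a metrizable space it holds exactly when cylindrical random variables have the Maurey factorization property.

Section 5 concerns evolution equations with multiplicative noise. Theorem 5.2 gives existence and uniqueness for every good integrator. Theorem 5.4 shows that, for a uniformly good sequence of noises, convergence in law of the finite-dimensional projections implies convergence of the solutions in the Skorokhod space. Earlier limit theorems for equations with semimartingale noise in duals of nuclear spaces can be found in [12].

Several of our tools come from elsewhere. Measuring stochastic integrals through characteristics goes back to Mémin [22] and to Kwapień and Woyczyński [19]. Gaussian averaging is the classical device behind the Minlos theorem. It was applied to semimartingales in [1] and [15], and the radonification theorem of [15] is the closest predecessor of Theorem 4.3. The change of measure is Maurey's [21], as used for integrators by Bichteler [2, 3]. Cylindrical martingales with dominated brackets are studied in [24, 28]. The Euler–Peano scheme and the form of our Gronwall lemma follow [3, 4, 20], and the dilation argument follows [7].

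## 2. Definitions and Notation

The letters $p,q$ denote continuous seminorms on a real Hausdorff locally convex space $\Phi$. We write $\Phi_p$ for the Banach space associated with $p$, and $\Phi'_p\subseteq\Phi'$ for its dual, with norm $p'$. The letter $K$ denotes a separable Hilbert space with norm $|\cdot|$.

**Assumption 2.1.** Every $\Phi_p$ is separable. This holds if $\Phi$ is separable or nuclear.

Filtered probability spaces satisfy the usual conditions. Let $S^0$ be the space of real semimartingales vanishing at $0$, with the Émery topology. Thus $z^n\to0$ if $\sup_h\mathbb P(|(h\cdot z^n)_T|>\epsilon)\to0$ for all $T,\epsilon>0$, where $h$ ranges over the predictable processes with $|h|\le1$. A *cylindrical semimartingale* in $\Phi'$ is a linear map $X:\Phi\to S^0$. Initial values play no role in integration and are always subtracted.

Let $b\mathcal P$ be the space of bounded predictable processes. For $H=\sum_jh_j\phi_j\in b\mathcal P\otimes\Phi$, put
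$$H\cdot X=\sum_jh_j\cdot X(\phi_j),\qquad \|H\|_p=\sup_{t,\omega}p(H_t(\omega)).$$
We call $H$ *simple* if the $h_j$ can be taken to be indicators of sets $(s,t]\times D$ with $D\in\mathcal F_s$.

**Definition 2.2.** $X$ is a *good integrator* if for all $T,\epsilon>0$ there is $p$ such that
$$\mathbb P(|(H\cdot X)_T|>\epsilon)\le\epsilon\quad\text{for all simple }H\text{ with }\|H\|_p\le1.\tag{2.1}$$
A family of cylindrical semimartingales, possibly on different filtered spaces, is *uniformly good* if $p$ can be chosen to be the same for all its members.

We use the truncation function $\kappa(x)=x/(1\vee|x|)$ on every Euclidean space. For a Lévy triplet $\tau=(b,c,\nu)$ on $\mathbb R^n$, define
$$\sigma(\tau)=\operatorname{tr}c+\int|\kappa(x)|^2\,\nu(dx),\qquad|\tau|=|b|+\sigma(\tau).$$
Let $\tau_\theta$ be the triplet of the image of the corresponding infinitely divisible law under $x\mapsto\langle\theta,x\rangle$. Its drift is
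$$b_\theta=\langle\theta,b\rangle+\int\big(\kappa(\langle\theta,x\rangle)-\langle\theta,\kappa(x)\rangle\big)\,\nu(dx).\tag{2.2}$$
We associate with $\tau$ the continuous functions
$$\gamma(\theta)=|\tau_\theta|,\qquad\psi(\theta)=\tfrac12\langle\theta,c\theta\rangle+\int(1-\cos\langle\theta,x\rangle)\,\nu(dx).\tag{2.3}$$

The characteristics of an $\mathbb R^n$-valued semimartingale $Z$ can be written as $\tau_t\,d\Lambda_t$, with $\tau_t$ a predictable Lévy triplet and $\Lambda$ a predictable increasing process [14, II.2.9]. If $u$ is a bounded predictable matrix, the differential triplet of $u\cdot Z$ is the image of $\tau_t$ under $u_t$ [14, IX.5.3]. We set
$$\Gamma(Z)_T=\int_0^T|\tau_t|\,d\Lambda_t .$$

Let $E\subseteq\Phi$ be finite-dimensional. Applying this to $X$ evaluated on a basis of $E$ gives predictable functions $\gamma_t,\psi_t$ on $E$. If $H^1,\dots,H^n\in b\mathcal P\otimes E$, the functions (2.3) for the differential triplet of $(H^i\cdot X)_{i\le n}$ are
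$$\theta\mapsto\gamma_t\Big(\sum_i\theta_iH^i_t\Big),\qquad\theta\mapsto\psi_t\Big(\sum_i\theta_iH^i_t\Big).\tag{2.4}$$

**Definition 2.3.** With values in $[0,\infty]$, put
$$V^{p,E}_T=\int_0^T\sup_{\phi\in E,\ p(\phi)\le1}\gamma_t(\phi)\,d\Lambda_t,\qquad V^p_T=\operatorname*{ess\,sup}_EV^{p,E}_T,$$
and let $m_T(p)=\inf\{\delta>0:\mathbb P(V^p_T>\delta)\le\delta\}$.

Since $\gamma_t(\phi)\,d\Lambda_t=d\Gamma(X(\phi))_t$ and $\gamma_t$ is continuous on $E$, these quantities do not depend on the basis or on $\Lambda$. They decrease as $p$ increases. Moreover, $V^{p,E}_T$ increases with $E$, so $\mathbb P(V_T^p>\delta)=\sup_E\mathbb P(V_T^{p,E}>\delta)$.

We now describe vector integrands. An element $R=\sum_{i\le n}e_i\otimes\phi_i$ of $K\otimes\Phi$, with the $e_i$ orthonormal, represents the operator $f\mapsto\sum_i\langle f,\phi_i\rangle e_i$ from $\Phi'$ to $K$. Let $\mu$ denote the standard Gaussian measure in any finite dimension, and put
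$$\bar p(R)^2=\int p\Big(\sum_i\theta_i\phi_i\Big)^2\mu(d\theta).$$
Let $\mathcal G(K)$ be the completion of $K\otimes\Phi$ for the seminorms $\bar p$. If $\Phi$ is a Hilbert space, this is the space of Hilbert–Schmidt operators. If $\Phi$ is a Banach space, it is the space of $\gamma$-radonifying operators from $K$ to $\Phi$. A bounded operator $u$ between Hilbert spaces acts on the first factor, and $\bar p(uR)\le\|u\|\bar p(R)$ [13, Ch. 9]. By density, $t\mapsto u(t)R$ is continuous if $u(\cdot)$ is strongly continuous.

Let $\mathcal L(K)$ be the space of $\mathcal G(K)$-valued processes whose image in each separable Banach space $\mathcal G(K)_{\bar p}$ is predictable and has, almost surely, relatively compact range on bounded time intervals. It contains the adapted càglàd processes. We give it the topology of uniform convergence on compacts in probability (ucp) for every $\bar p$.

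On the subspace $b\mathcal P\otimes K\otimes\Phi$ the integral $R\cdot X$ is defined coordinatewise. This subspace is dense. Indeed, fix a $\bar p$-dense sequence in $K\otimes\Phi$ and replace $R_t$ by the nearest of its first $n$ terms. By relative compactness, these approximations converge almost surely, uniformly on $[0,T]$.

## 3. Estimates in Terms of the Characteristics

### 3.1 Gaussian Averages of Lévy Triplets

The next lemma recovers the size of a triplet from its one-dimensional images. It will be important that an arbitrary set of directions of measure $1/4$ can be discarded.

**Lemma 3.1.** *For every Lévy triplet $\tau$ on $\mathbb R^n$:*

1. $\gamma(\lambda\theta)\le2(1\vee\lambda^2)\gamma(\theta)$ *for all* $\lambda\in\mathbb R$.
2. $\sup_{|\theta|\le1}\gamma(\theta)\le2|\tau|$.
3. $|\tau|\le272\int_\Theta\gamma\,d\mu$ *whenever* $\mu(\Theta)\ge3/4$.
4. $\psi\le2\gamma$, $\ |\tau|\le\sup_{|\theta|\le1}\gamma(\theta)+6\int\psi\,d\mu$, *and* $\|\psi\|_{L^2(\mu)}\le6\|\psi\|_{L^1(\mu)}$.

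*Proof.* Write $\sigma=\sigma(\tau)$.

(1) For real $y$, both $\kappa(\lambda y)^2$ and $|\kappa(\lambda y)-\lambda\kappa(y)|$ are at most $(1\vee\lambda^2)\kappa(y)^2$. Apply (2.2) to the triplet $\tau_\theta$.

(2) Let $|\theta|\le1$. The integrand in (2.2) vanishes for $|x|\le1$. For $|x|>1$ it is a difference of two numbers in $[-1,1]$ with the same sign. Hence
$$|b_\theta-\langle\theta,b\rangle|\le\sigma.\tag{3.1}$$
Since $\sigma(\tau_\theta)\le\sigma$, we get $\gamma(\theta)\le|b|+2\sigma$.

(3) For each $x$, the set $\{\theta:|\langle\theta,x\rangle|\ge|x|/2\}$ has measure greater than $1/2$, so it meets $\Theta$ in measure at least $1/4$. Therefore
$$\int_\Theta|\langle\theta,x\rangle|\,d\mu\ge\frac{|x|}8,\qquad\int_\Theta\langle\theta,x\rangle^2d\mu\ge\frac{|x|^2}{16},\qquad\int_\Theta\kappa(\langle\theta,x\rangle)^2d\mu\ge\frac{|\kappa(x)|^2}{16}.$$
Diagonalizing $c$ and integrating against $\nu$ gives $\sigma\le16\int_\Theta\sigma(\tau_\theta)\,d\mu$.

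The modulus of the integrand in (2.2) is at most $\langle\theta,x\rangle^2$ if $|x|\le1$, and at most $1+\langle\theta,\kappa(x)\rangle^2$ otherwise. Its $\mu$-integral is thus at most $2|\kappa(x)|^2$. It follows that $|b|\le8\int_\Theta|b_\theta|\,d\mu+16\sigma$. This proves (3), since $17\cdot16=272$.

(4) The first inequality follows from $1-\cos y\le2\kappa(y)^2$. Next,
$$\int(1-\cos\langle\theta,x\rangle)\,d\mu=1-e^{-|x|^2/2}\ge|\kappa(x)|^2/3,$$
so $\sigma\le3\int\psi\,d\mu$. By (3.1), $|\tau|\le\sup_{|\theta|\le1}\gamma(\theta)+2\sigma$, which gives the second inequality. Finally, $\|1-\cos\langle\cdot,x\rangle\|_{L^2(\mu)}\le2|\kappa(x)|^2$ and $\|\langle\cdot,x\rangle^2\|_{L^2(\mu)}=\sqrt3|x|^2$. The third inequality follows by Minkowski's inequality. $\square$

### 3.2 Semimartingales in Hilbert Spaces

Let $S^0(K)$ be the space of $K$-valued semimartingales vanishing at $0$ (see [23]). Consider decompositions $Z=M+B+J$ into càdlàg adapted processes vanishing at $0$, where $M$ is a locally square integrable martingale, $B$ is predictable of finite variation, and $J$ is of finite variation. Let $d_T(Z)$ be the infimum of the $\epsilon>0$ for which some such decomposition satisfies
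$$\mathbb P\big(\langle M\rangle_T^{1/2}+\operatorname{Var}(B)_T\le\epsilon\ \text{ and }\ J=0\text{ on }[0,T]\big)\ge1-\epsilon.\tag{3.2}$$
All brackets are scalar brackets. The functional $d_T$ is subadditive. It is multiplied by at most $1\vee C$ when we integrate a scalar predictable process bounded by $C$, or apply an operator of norm at most $C$.

In dimension one, the next lemma is a quantitative form of known facts about the Émery topology [22].

**Lemma 3.2.**

1. *Let $Q$ be one of $\sup_{t\le T}|Z_t|^2$, $[Z]_T$, or $\sum_k|Z_{\rho_{k+1}}-Z_{\rho_k}|^2$, where $\rho_0\le\rho_1\le\dots\le T$ are stopping times. Then $\mathbb P(Q>\eta)\le d_T(Z)+10\,d_T(Z)^2/\eta$ for $\eta>0$.*
2. *$S^0(K)$ is complete for the family $(d_T)_{T>0}$.*
3. *If $Z$ is finite-dimensional and $\mathbb P(\Gamma(Z)_T>\delta)\le\delta$, then $d_T(Z)\le2\sqrt\delta$.*
4. *Let $Z$ be real and $\delta\le1/2$. If $\mathbb P(|(h\cdot Z)_T|>\delta)\le\delta$ for all predictable $|h|\le1$, then $\mathbb P(\Gamma(Z)_T>\eta)\le2\delta+25\delta/\eta$ for $\eta>0$.*

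*Proof.* (1) Take a decomposition satisfying (3.2). Let $Z'=1_D\cdot(M+B)$, where $D$ is the predictable set $\{\langle M\rangle^{1/2}+\operatorname{Var}(B)\le\epsilon\}$. On the event in (3.2), $Z'=Z$ on $[0,T]$. By Doob's inequality and orthogonality of martingale increments, each of the three quantities computed for $Z'$ has expectation at most $10\epsilon^2$.

(2) It suffices to sum a series with $d_n(Z^n)<2^{-n}$. Choose corresponding decompositions. By the Borel–Cantelli lemma, almost surely $J^n=0$ on $[0,n]$ for large $n$, and the series $\sum_n\operatorname{Var}(B^n)$ and $\sum_n\langle M^n\rangle^{1/2}$ converge locally uniformly. The last sum is predictable and càdlàg, hence locally bounded. So $\sum_nM^n$ converges locally in $L^2$. The three sums define a semimartingale, and their tails show that $d_n(\sum_{k\ge n}Z^k)\le2^{1-n}$.

(3) We may assume $\delta\le1$. Take $J=\sum(\Delta Z-\kappa(\Delta Z))$ and let $B$ be the first characteristic. Then $\langle M\rangle\le\Gamma(Z)$ and $\operatorname{Var}(B)\le\Gamma(Z)$; see [14, II.2.17]. The expected number of jumps of size greater than $1$ in the predictable set $\{\Gamma(Z)\le\delta\}$ is at most $\delta$. Thus (3.2) holds with $\epsilon=2\sqrt\delta$.

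(4) By stopping, $\mathbb P(\sup_{t\le T}|(h\cdot Z)_t|>\delta)\le\delta$ for all predictable $|h|\le1$. Use the decomposition in (3). Taking $h=1$ shows that $J=0$ on $[0,T]$ with probability at least $1-\delta$.

Choose a predictable sign $h$ with $h\cdot B=\operatorname{Var}(B)$, and put
$$Y=h\cdot(Z-J)=h\cdot M+\operatorname{Var}(B),\qquad\rho=T\wedge\inf\{t:|Y_t|>2\delta\}.$$
Then $|\Delta Y|\le1$ and $\mathbb P(\sup_{t\le T}|Y_t|>\delta)\le2\delta$. Consequently $Y^*=\sup_{t\le\rho}|Y_t|$ satisfies $Y^*\le2$ and $\mathbb EY^*\le5\delta$. Localizing the martingale part gives $\mathbb E\operatorname{Var}(B)_\rho\le5\delta$. In the same way, the identity $[Y]=Y^2-2Y_-\cdot Y$ gives
$$\mathbb E[Y]_\rho\le10\delta+4\delta\cdot5\delta\le20\delta.$$
The compensator of $[Y]$ is $\int\sigma(\tau_t)\,d\Lambda_t$. Hence $\mathbb E\,\Gamma(Z)_\rho\le25\delta$, while $\mathbb P(\rho<T)\le2\delta$. $\square$

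## 4. Good Integrators

### 4.1 Characterization and the Vector-Valued Integral

**Theorem 4.1 (Characterization of good integrators).** *For a cylindrical semimartingale $X$ in $\Phi'$, the following are equivalent:*

1. *$X$ is a good integrator.*
2. *$\inf_pm_T(p)=0$ for every $T>0$.*
3. *The map $H\mapsto H\cdot X$ is continuous from $b\mathcal P\otimes\Phi$, with the seminorms $\|\cdot\|_p$, into $S^0$.*

*In that case, for every $K$, the integral has a unique continuous linear extension from $\mathcal L(K)$ into $S^0(K)$, and*
$$d_T(R\cdot X)\le66\sqrt\delta\quad\text{whenever}\quad m_T(p)<\delta\ \text{ and }\ \mathbb P\Big(\sup_{t\le T}\bar p(R_t)\ge1\Big)<\delta.\tag{4.1}$$
*A family is uniformly good if and only if, for each $T$, $m_T(p)$ can be made arbitrarily small by a seminorm $p$ common to all its members.*

*Proof.* We first prove (4.1) for any $X$ and $R=\sum_{i\le n}e_i\otimes H^i$, with $e_i$ orthonormal and $H^i\in b\mathcal P\otimes E$. Let $\tau_t$ be the differential triplet of $R\cdot X$. By (2.4) and Lemma 3.1(3) and (1),
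$$|\tau_t|\le272\int\gamma_t\Big(\sum_i\theta_iH^i_t\Big)\mu(d\theta)\le544\,\big(1+\bar p(R_t)^2\big)\sup_{\phi\in E,\ p(\phi)\le1}\gamma_t(\phi).$$
Under the hypotheses of (4.1), this gives $\mathbb P(\Gamma(R\cdot X)_T>1088\delta)\le2\delta$. Now apply Lemma 3.2(3).

$(2)\Rightarrow(3)$. Apply (4.1) with $K=\mathbb R$ to $hH$, where $|h|\le1$, and use Lemma 3.2(1). The implication $(3)\Rightarrow(1)$ is immediate.

$(1)\Rightarrow(2)$. Let $\epsilon\le1/2$ and let $p$ satisfy (2.1). We claim that (2.1) holds for every $H\in b\mathcal P\otimes E$ with $\|H\|_p\le1$. Since the rectangles $(s,t]\times D$ generate the predictable $\sigma$-field, $H$ is the $\mathbb P\otimes d\Lambda$-a.e. limit on $(0,T]$ of simple processes $H^k$ with values in a fixed compact subset of $E\cap\{p\le1\}$. By Lemma 3.1(1)–(2) and dominated convergence, $\int_0^T\gamma_t(H^k_t-H_t)\,d\Lambda_t\to0$ almost surely. Lemma 3.2 then gives $(H^k\cdot X)_T\to(H\cdot X)_T$ in probability, proving the claim.

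Lemma 3.2(4), applied to $H\cdot X$, now yields
$$\mathbb P\Big(\int_0^T\gamma_t(H_t)\,d\Lambda_t>\eta\Big)\le2\epsilon+25\epsilon/\eta.$$
Take a dense sequence $(\phi_j)$ in $E\cap\{p\le1\}$, and let $H_t$ be the first maximizer of $\gamma_t$ among $\phi_1,\dots,\phi_k$. This process is predictable. Letting $k\to\infty$ and then taking the supremum over $E$, we get $\mathbb P(V^p_T>\eta)\le2\epsilon+25\epsilon/\eta$. This proves (2).

All constants are absolute, so the statement on families follows too. Finally, under (2), estimate (4.1) says that the integral is continuous on a dense subspace of $\mathcal L(K)$. It extends by Lemma 3.2(2). The condition on $R$ in (4.1) defines an open set, so the estimate persists. $\square$

By density, $(hR)\cdot X=h\cdot(R\cdot X)$ for $h\in b\mathcal P$, and $(uR)\cdot X=u(R\cdot X)$ for bounded operators $u$ between Hilbert spaces.

**Example 4.2.** Suppose the finite-dimensional projections of $X$ are Lévy processes for the given filtration, and $X_1:\Phi\to L^0$ is continuous. Then $\gamma_t=\gamma$ is deterministic and $V^p_T=T\sup_{p(\phi)\le1}\gamma(\phi)$. Infinitely divisible laws on $\mathbb R$ converge to the point mass at $0$ exactly when $|\tau|\to0$ [14, VII.2.9]. Hence $X$ is a good integrator, as is known in Hilbert spaces [16]. A family of such processes is uniformly good if the maps $X_1$ are equicontinuous.

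More generally, $X$ is good if $\gamma_t(\phi)\le c_tf(p(\phi))$ with respect to a common $\Lambda$, where $f(0+)=f(0)=0$ and $\int_0^Tc_t\,d\Lambda_t<\infty$ almost surely. This allows random characteristics and fixed times of discontinuity.

### 4.2 Duals of Nuclear Spaces

Continuity of $X:\Phi\to S^0$ controls $\int\gamma_t(\phi)\,d\Lambda_t$ for each fixed $\phi$. Theorem 4.1 requires the supremum over $\phi$ to be taken inside the integral. Nuclearity makes this possible.

**Theorem 4.3.** *Let $\Phi$ be nuclear. Every continuous linear map $X:\Phi\to S^0$ is a good integrator, and every equicontinuous family of such maps is uniformly good.*

*Proof.* Fix $T,\eta>0$. By Lemma 3.2(4) there is a Hilbertian seminorm $p$, common to the family, such that
$$\mathbb P(\Gamma(X(\phi))_T>\eta)\le\eta\quad\text{whenever }p(\phi)\le1.$$
Choose a Hilbertian $q\ge p$ such that the canonical map $\Phi_q\to\Phi_p$ is Hilbert–Schmidt. After multiplying $q$ by a constant, the squared Hilbert–Schmidt norm is at most $\eta$.

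Let $E$ be finite-dimensional. Take a basis $\phi_1,\dots,\phi_n$ of $E$ consisting of $q$-orthonormal vectors and vectors in $\ker q$. Write $\phi_\theta=\sum_i\theta_i\phi_i$. Then $\int p(\phi_\theta)^2d\mu=\sum_ip(\phi_i)^2\le\eta$, and so
$$(\mathbb P\otimes\mu)\Big(\int_0^T\gamma_t(\phi_\theta)\,d\Lambda_t>\eta\Big)\le2\eta.$$
By Fubini's theorem and Markov's inequality, outside an event of probability $8\eta$ the set
$$\Theta(\omega)=\Big\{\theta:\int_0^T\gamma_t(\phi_\theta)\,d\Lambda_t\le\eta\Big\}$$
has measure at least $3/4$. Fix such an $\omega$ and apply Lemma 3.1(2)–(3) at every $t$, with the same set $\Theta(\omega)$. The argument is pathwise, so it does not matter that this set depends on the future. We obtain
$$\int_0^T\sup_{|\theta|\le1}\gamma_t(\phi_\theta)\,d\Lambda_t\le544\int_{\Theta(\omega)}\int_0^T\gamma_t(\phi_\theta)\,d\Lambda_t\,\mu(d\theta)\le544\eta.$$
Now multiply the basis vectors in $\ker q$ by $r\to\infty$. The ellipsoids $\{\phi_\theta:|\theta|\le1\}$ increase to a dense subset of $E\cap\{q\le1\}$. Hence $\mathbb P(V_T^{q,E}>544\eta)\le8\eta$ for every $E$. So $m_T(q)\le544\eta$, and Theorem 4.1 applies. $\square$

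For nuclear $\Phi$, continuity of $X:\Phi\to S^0$ is equivalent to the equicontinuity hypothesis of the regularization theorem of [8] (see Proposition 3.14 there). It holds for every $\Phi'$-valued semimartingale if $\Phi$ is a nuclear Fréchet space or a countable inductive limit of such spaces (see Proposition 3.15 and the proofs of Proposition 3.12 and Corollary 3.13 in [8]).

**Corollary 4.4.** *Let $\Phi$ be complete, barrelled and nuclear. Every $\Phi'$-valued semimartingale for which $X:\Phi\to S^0$ is continuous is a good integrator in the sense of [9, 10, 11]. In particular, this holds for every semimartingale with values in $\mathscr S'(\mathbb R^d)$ or $\mathscr D'(\mathbb R^d)$.*

*Proof.* The definition in those papers asks that the integral be continuous into $S^0$ on the space of bounded weakly predictable $\Phi$-valued processes, with the seminorms $\|\cdot\|_p$. The subspace $b\mathcal P\otimes\Phi$ is dense in it [9, Corollary 4.9], and $S^0$ is complete. Apply Theorems 4.3 and 4.1(3). $\square$

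A sequence $(z^n)$ of real semimartingales satisfies *condition UT* if, for each $T$, the laws of $(h\cdot z^n)_T$ are tight as $n$ and the predictable processes $|h|\le1$ vary.

**Corollary 4.5.** *Let $\Phi$ be a nuclear Fréchet space. A sequence $(X^n)$ of $\Phi'$-valued semimartingales is uniformly good if and only if $(X^n(\phi))$ satisfies UT for each $\phi$.*

*Proof.* Necessity follows from (2.1), extended to predictable integrands as in the proof of Theorem 4.1. Conversely, the set
$$C=\Big\{\phi:\sup_n\sup_{|h|\le1}\mathbb P(|(h\cdot X^n(\phi))_T|>\epsilon)\le\epsilon\Big\}$$
is closed, and UT makes it absorbing. By Baire's theorem, $C-C$ is a neighborhood of zero. On it the same bound holds with $2\epsilon$ in place of $\epsilon$. Thus $(X^n)$ is equicontinuous, and Theorem 4.3 applies. $\square$

**Corollary 4.6.** *A separable Fréchet space $\Phi$ is nuclear if and only if every continuous linear map $X:\Phi\to S^0$ is a good integrator.*

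*Proof.* Assume every such map is good. Let $(f_n)\subseteq\Phi'$ satisfy $\sum_n|\langle f_n,\phi\rangle|<\infty$ for all $\phi$, and put
$$X_t(\phi)=\sum_{n\ge1}\langle f_n,\phi\rangle1_{\{t\ge n/(n+1)\}}.$$
This map is continuous by the Banach–Steinhaus theorem. Condition (2.1) with $T=1$ and $\epsilon=1/2$ gives $\sum_np'(f_n)\le1/2$ for some $p$. So every summable sequence in the strong dual $\Phi'$ is absolutely summable. For the dual of a Fréchet space this implies that $\Phi'$, and hence $\Phi$, is nuclear [25, 4.2.5 and 4.3.3]. The converse is Theorem 4.3. $\square$

### 4.3 The Bichteler–Dellacherie Decomposition

**Definition 4.7.** $\Phi$ has *property* (M) if, for every probability space, every continuous linear $\xi:\Phi\to L^0$ and every $\epsilon>0$, there are $q$ and an event $\Omega_0$ with $\mathbb P(\Omega_0)>1-\epsilon$ such that $\mathbb E[1_{\Omega_0}\xi(\phi)^2]\le q(\phi)^2$ for all $\phi$.

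By the Nikishin–Maurey factorization theorems [21], Banach spaces of type $2$ and spaces of continuous functions on compact sets have (M). The spaces $\ell^r$, $1\le r<2$, do not. To see this, take $\xi(\phi)=\sum_j\phi_j\zeta_j$ with $\zeta_j$ independent standard symmetric $r$-stable variables. Independence gives $\mathbb E[1_{\Omega_0}(\zeta_j^2\wedge k)]\to\mathbb P(\Omega_0)\mathbb E[\zeta_1^2\wedge k]$ as $j\to\infty$, and the limit is unbounded in $k$.

Let $\mathbb Q\ll\mathbb P$, and complete the filtration under $\mathbb Q$. We say that $X$ has a *square integrable decomposition under $\mathbb Q$ on $[0,T]$* if, for some $q$,
$$X_t(\phi)=M_t(\phi)+\langle A_t,\phi\rangle,\qquad t\le T,\ \phi\in\Phi,$$
where:

* (a) $M$ is a cylindrical square integrable $\mathbb Q$-martingale, and there is a predictable increasing process $W$ with $\mathbb E_{\mathbb Q}W_T<\infty$ such that $d\langle M(\phi)\rangle\le q(\phi)^2dW$ for every $\phi$;
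* (b) $A$ is a càdlàg $\Phi'_q$-valued process, each $\langle A,\phi\rangle$ is predictable, and the variation of $A$ on $[0,T]$ in the norm $q'$ belongs to $L^2(\mathbb Q)$.

**Theorem 4.8 (Bichteler–Dellacherie theorem).** *Assume that the topology of $\Phi$ is generated by Hilbertian seminorms, or that $\Phi$ is metrizable and has (M). For a cylindrical semimartingale $X$, the following are equivalent:*

1. *$X$ is a good integrator.*
2. *For all $T,\epsilon>0$ there is an event $\Omega_0$ with $\mathbb P(\Omega_0)>1-\epsilon$ such that $X$ has a square integrable decomposition under $\mathbb P(\,\cdot\mid\Omega_0)$ on $[0,T]$.*

*If $\Phi$ is normed, they are also equivalent to:*

3. *For every $T>0$, $X$ has a square integrable decomposition on $[0,T]$ under some $\mathbb Q\sim\mathbb P$ with bounded density.*

*Conversely, any $\Phi$ on which (1) implies (2) has property (M).*

The metrizable case needs a lemma. Choose increasing seminorms $q_k$ such that every continuous seminorm is at most $q_k/k$ for large $k$. Let $\mathcal N$ be the set of continuous real negative definite functions on $\Phi$ vanishing at $0$. For $\psi\in\mathcal N$, the function $\sqrt\psi$ is subadditive, and the restrictions of $\psi$ to finite-dimensional subspaces have the form (2.3). Put
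$$w_k(\psi)=\sup\Big\{\int\psi\Big(\sum_{i\le n}\theta_i\phi_i\Big)\mu(d\theta):\ n\ge1,\ \sum_{i\le n}q_k(\phi_i)^2<1\Big\}.$$

**Lemma 4.9.** *Let $\Phi$ be metrizable with (M). Then $w_k(\psi)\downarrow0$ for each $\psi\in\mathcal N$. Moreover, for each $p$ there is $k$ such that $w_k(\psi)\le2^k\sup_{p\le1}\psi$ for all $\psi\in\mathcal N$.*

*Proof.* By the theorems of Schoenberg and Kolmogorov, there is a continuous linear $\xi:\Phi\to L^0$ with $\mathbb Ee^{i\xi(\phi)}=e^{-\psi(\phi)}$. Take any finite families with $\sum_iq_k(\phi^k_i)^2<1$, and let $f_k(\theta)=\psi(\sum_i\theta_i\phi_i^k)$.

For every $q$ we have $\sum_iq(\phi^k_i)^2\to0$. So (M) implies that $\sum_i\theta_i\xi(\phi^k_i)\to0$ in $\mathbb P\otimes\mu$-measure. Hence $\int e^{-f_k}d\mu\to1$, and $f_k\to0$ in measure. By Lemma 3.1(4),
$$\|f_k\|_1\le\eta+6\|f_k\|_1\,\mu(f_k>\eta)^{1/2}$$
for each $\eta>0$. Thus $\|f_k\|_1\to0$, which proves the first assertion.

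If the second fails, there are $\psi_k\in\mathcal N$ with $\sup_{p\le1}\psi_k\le2^{-k}$ and $w_k(\psi_k)\ge1$. By subadditivity, $\psi_k\le2^{-k}(1+p)^2$. Therefore $\psi=\sum_k\psi_k$ belongs to $\mathcal N$. But $w_k(\psi)\ge1$ for all $k$, a contradiction. $\square$

*Proof of Theorem 4.8.* Under (a) and (b), the variables $(H\cdot X)_T$, with $H$ simple and $\|H\|_q\le1$, are bounded in $L^2(\mathbb Q)$. So each of (2) and (3) gives (2.1), with $p$ a large multiple of $q$. Now assume (1) and fix $T$. We proceed in steps.

*Step 1. For every $\epsilon>0$ there is $q$ such that*
$$d_T\big((H^i\cdot X)_{i\le n}\big)\le\epsilon\quad\text{whenever }n\ge1\text{ and }\sum_{i\le n}\|H^i\|_q^2\le1.\tag{4.2}$$
For Hilbertian $p$ we have $\bar p(\sum_ie_i\otimes H^i_t)^2=\sum_ip(H^i_t)^2$. In the first case of the theorem, (4.2) therefore follows from (4.1).

In the metrizable case, let $\Phi_0$ be a dense subspace of countable dimension. Choose one $\Lambda$ for an increasing sequence of finite-dimensional spaces exhausting $\Phi_0$; for instance, take $\sum_j2^{-j}\arctan\Lambda^j$. Outside a predictable $\mathbb P\otimes d\Lambda$-null set, $\gamma_t$ and $\psi_t$ are then consistently defined on $\Phi_0$. Put $v^p_t=\sup\{\gamma_t(\phi):\phi\in\Phi_0,\ p(\phi)\le1\}$, so that $\int_0^Tv^p_t\,d\Lambda_t\le V^p_T$.

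By Theorem 4.1, $V_T^{q_k}\downarrow0$ almost surely. Hence $v_t^{q_k}\downarrow0$ almost everywhere on $(0,T]\times\Omega$. At such points $\psi_t\le2\gamma_t$ is continuous at zero. Since $\sqrt{\psi_t}$ is subadditive, $\psi_t$ extends to an element of $\mathcal N$ with $\sup_{p\le1}\psi_t\le2v^p_t$.

By Fatou's lemma, the supremum defining $w_k$ can be restricted to a countable dense subset of $\Phi_0$. So $w_k(\psi_t)$ is predictable. Lemma 4.9 and dominated convergence give $\int_0^Tw_k(\psi_t)\,d\Lambda_t\to0$ on each event $\{V_T^{q_j}<\infty\}$, and hence almost surely.

If the $H^i$ are $\Phi_0$-valued and $\sum_i\|H^i\|_{q_k}^2<1$, then (2.4) and Lemma 3.1(4) give
$$\Gamma\big((H^i\cdot X)_{i\le n}\big)_T\le V_T^{q_k}+6\int_0^Tw_k(\psi_t)\,d\Lambda_t.$$
By Lemma 3.2(3), (4.2) holds for these integrands with $q=2q_k$ and $k$ large. It extends to all $H^i$ by density of $\Phi_0$ and continuity of the integral.

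*Step 2. The change of measure.* Let $0<\epsilon<1/4$. By Step 1 and Lemma 3.2(1), we can choose $q$ so that $\mathbb P(f>1)\le\epsilon$ for every $f$ in the convex set
$$\mathcal C=\Big\{\sum_{i\le n}\big((H^i\cdot X)_T^2+[H^i\cdot X]_T\big):\ n\ge1,\ \sum_{i\le n}\|H^i\|_q^2\le1\Big\}.$$
The set $\mathcal D=\{g:0\le g\le1,\ \mathbb Eg\ge1-\epsilon\}$ is convex and weakly compact in $L^2$. Each map $g\mapsto\mathbb E[gf]$, $f\in\mathcal C$, is weakly lower semicontinuous on it. We claim that some $g\in\mathcal D$ satisfies $\mathbb E[gf]\le1$ for all $f\in\mathcal C$.

By compactness it suffices to treat $f_1,\dots,f_k\in\mathcal C$. The set
$$\{a\in\mathbb R^k:\text{ some }g\in\mathcal D\text{ has }\mathbb E[gf_j]\le a_j\text{ for all }j\}$$
is closed, convex, upward closed and contained in $\mathbb R^k_+$. If it omits $(1,\dots,1)$, separation gives a probability vector $\lambda$ and $\eta>0$ with $\sum_j\lambda_ja_j\ge1+\eta$ on it. Mixing $\lambda$ slightly with the uniform vector and decreasing $\eta$, we may assume all $\lambda_j>0$. Then $g=1_{\{\sum_j\lambda_jf_j\le1\}}$ belongs to $\mathcal D$, all $\mathbb E[gf_j]$ are finite, and $\sum_j\lambda_j\mathbb E[gf_j]\le1$. This contradiction proves the claim.

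Put $\Omega_0=\{g\ge1/2\}$ and $\mathbb Q=\mathbb P(\,\cdot\mid\Omega_0)$. Then $\mathbb P(\Omega_0)\ge1-2\epsilon$. After replacing $q$ by $2q$, we have
$$\mathbb E_{\mathbb Q}\big[(H\cdot X)_T^2+[H\cdot X]_T\big]\le\|H\|_q^2,\qquad H\in b\mathcal P\otimes\Phi.\tag{4.3}$$
If $\Phi$ is normed, do this for a sequence $\epsilon_j\to0$ and mix the resulting measures with positive weights that decrease sufficiently fast. This gives (4.3) for an equivalent $\mathbb Q$ with bounded density, with $q$ a multiple of the norm.

*Step 3. Inequality (4.3) gives the decomposition.* Stop $X$ at $T$. Semimartingales, integrals and quadratic variations are preserved on passing to $\mathbb Q\ll\mathbb P$. By (4.3), each $X(\phi)$ is special under $\mathbb Q$. Its canonical decomposition $M(\phi)+A(\phi)$ is linear in $\phi$, by uniqueness.

The process $[H\cdot M,H\cdot A]$ is a local martingale, so localization gives $\mathbb E_{\mathbb Q}[H\cdot M]_T\le\|H\|_q^2$. For a suitable predictable sign $h$, we have $\operatorname{Var}(H\cdot A)=(hH)\cdot X-(hH)\cdot M$. Therefore
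$$\mathbb E_{\mathbb Q}\langle H\cdot M\rangle_T\le\|H\|_q^2,\qquad\|\operatorname{Var}(H\cdot A)_T\|_{L^2(\mathbb Q)}\le2\|H\|_q.\tag{4.4}$$

Let $(\phi_j)$ be $q$-dense in $\{q\le1\}$. The supremum of the measures $d\langle M(\phi_j)\rangle$, $j\le k$, equals $d\langle H\cdot M\rangle$, where $H$ predictably selects the $\phi_j$ with the largest density. By (4.4) and monotone convergence, these suprema increase to a predictable measure $dW$ with $\mathbb E_{\mathbb Q}W_T\le1$. In the same way, the measures $|dA(\phi_j)|$ have a predictable supremum $dW'$ with $W'_T\in L^2(\mathbb Q)$. By (4.4) and density,
$$d\langle M(\phi)\rangle\le q(\phi)^2dW,\qquad|dA(\phi)|\le q(\phi)\,dW'\qquad\text{for every }\phi.$$

Outside a single null set, the second inequality and the rational linearity of $\phi\mapsto A(\phi)$ hold on a countable $q$-dense rational subspace. There each $A_t$ extends to an element of $\Phi'_q$, and $q'(A_t-A_s)\le W'_t-W'_s$ for $s\le t$. By (4.4), this extension is a version of $A(\phi)$ for every $\phi$. This proves (a) and (b), and hence (2) and (3).

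*Step 4. Necessity of (M).* Given $\xi$, let $X_t=1_{\{t\ge1\}}\xi$, with a filtration that is trivial before time $1$. For simple $H$, the vector $H_1$ is almost surely constant and $(H\cdot X)_T=\xi(H_1)$ for $T\ge1$. So $X$ is a good integrator. Statement (2) with $T=1$ gives the inequality in Definition 4.7. $\square$

**Remark 4.10.** On a nuclear space, Theorems 4.3 and 4.8 together give the full analogue of the scalar theorem. Continuity of $X:\Phi\to S^0$, the good integrator property, and the decomposition in Theorem 4.8(2) are all equivalent.

## 5. Stochastic Evolution Equations

In this section $\Phi$ is any space satisfying Assumption 2.1; property (M) is not needed. For a good integrator $X$, we study the equation
$$dY_t=\big(\mathsf AY_t+F(t,Y_t)\big)\,dt+G(t,Y_{t-})\,dX_t\tag{5.1}$$
in $K$, with an $\mathcal F_0$-measurable initial value $Y_0$.

**Assumption 5.1.**

1. $\mathsf A$ generates a $C_0$-semigroup with $\|S(t)\|\le e^{\beta t}$ for some $\beta\in\mathbb R$.
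2. The coefficients may be random. For each $y\in K$, $G(\cdot,y)\in\mathcal L(K)$, and $F(\cdot,y)$ is a predictable $K$-valued process with relatively compact range on bounded intervals.
3. For all $p$ and $T$ there is a constant $L\ge1$ such that, for $t\le T$ and $y,y'\in K$,
$$|F(t,y)-F(t,y')|+\bar p\big(G(t,y)-G(t,y')\big)\le L|y-y'|.$$

If $Y$ is adapted and càdlàg, then $Y_-$ is a ucp limit of finitely valued predictable processes, and so $G(\cdot,Y_-)\in\mathcal L(K)$. We call such a $Y$ a *mild solution* if, for each $t$, almost surely
$$Y_t=S(t)Y_0+\int_0^tS(t-s)F(s,Y_s)\,ds+\int_0^tS(t-s)G(s,Y_{s-})\,dX_s.$$

### 5.1 Existence and Uniqueness

**Theorem 5.2.** *Under Assumption 5.1, equation (5.1) has a unique mild solution for every good integrator $X$.*

The proof uses a Gronwall inequality that depends on the noise only through $m_T(p)$.

**Lemma 5.3.** *Let $D=D_0+R\cdot X$, with $D_0$ being $\mathcal F_0$-measurable and $R\in\mathcal L(K)$. Let $a>0$, $L\ge1$ and $\delta>m_T(p)$. Suppose that, with probability greater than $1-\delta$,*
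$$|D_0|\le a\quad\text{and}\quad\bar p(R_t)\le L(a+|D_{t-}|)\ \text{ for all }t\le T.\tag{5.2}$$
*Then for every $\lambda>0$,*
$$\mathbb P\Big(\sup_{t\le T}|D_t|>\lambda a\Big)\le68\sqrt\delta+2e^{16L^2}\lambda^{-2}.$$

*Proof.* We may assume $68\sqrt\delta<1$. Put $h=2L(a+|D_-|)$ and $Z=(R/h)\cdot X$, so that $D=D_0+h\cdot Z$. By (4.1), there is a decomposition $Z=M+B+J$ satisfying (3.2) with $\epsilon=67\sqrt\delta$. Let $\Omega_1$ be the event in (3.2). Define
$$\rho=\inf\{t:J_t\ne0\},\qquad k=h1_{(0,\rho]},\qquad D'=D_0+k\cdot(M+B),\qquad N=a^2+|D'|^2.$$
Then $D'=D$ on $[0,\rho)$, and on $\Omega_1$ the two agree on all of $[0,T]$. In particular $k\le2L(a+|D'_-|)$, so both $k^2$ and $2k|D'_-|$ are at most $8L^2N_-$.

Let $W=\langle M\rangle+\operatorname{Var}(B)+[B]$. The processes $[M]-\langle M\rangle$ and $[M,B]$ are local martingales. Itô's formula for the squared norm therefore gives $N=N_0+(\text{local martingale})+P$, with $P$ predictable of finite variation and $dP\le8L^2N_-\,dW$.

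The predictable process $I=e^{-8L^2W}$ satisfies $dI\le-8L^2I\,dW$, and $d(IN)=I\,dN+N_-\,dI$. Hence $IN/N_0$ is a nonnegative local supermartingale starting at $1$.

On the intersection of $\Omega_1$ with the event (5.2), we have $W_T\le2$ and $N_0\le2a^2$. There, $\sup_{t\le T}|D_t|>\lambda a$ implies $\sup_{t\le T}I_tN_t/N_0>e^{-16L^2}\lambda^2/2$. The maximal inequality for supermartingales completes the proof. $\square$

*Proof of Theorem 5.2.* *Step 1. Reduction.* Replace $\Phi$ by $\Phi\times\mathbb R$, and $X$ by the good integrator $(\phi,r)\mapsto(X_t(\phi)+rt)_{t\ge0}$. This absorbs $F$ into $G$.

Apply the Sz.-Nagy dilation theorem [27] to $e^{-\beta t}S(t)$. It gives a separable Hilbert space $\widetilde K\supseteq K$ and a $C_0$-group $U$ on it such that $S(t)=\pi U(t)|_K$ for $t\ge0$, where $\pi$ is the orthogonal projection onto $K$. The coefficient $\widetilde G(t,z)=U(-t)G(t,\pi U(t)z)$ again satisfies Assumption 5.1(2)–(3). Consider the equation
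$$Z=Y_0+\widetilde G(\cdot,Z_-)\cdot X.\tag{5.3}$$
If $Z$ solves (5.3), then $Y_t=\pi U(t)Z_t$ is a mild solution. Conversely, if $Y$ is a mild solution, then $Z=Y_0+(U(-\cdot)G(\cdot,Y_-))\cdot X$ satisfies $Y_t=\pi U(t)Z_t$ and solves (5.3). So it suffices to treat (5.3).

*Step 2. Approximate solutions.* Fix $a>0$, and put $\rho_0=0$ and $Z^a_0=Y_0$. After $\rho_k$, continue $Z^a$ by integrating $\widetilde G(t,Z^a_{\rho_k})$, up to and including the time
$$\rho_{k+1}=\inf\{t>\rho_k:|Z^a_t-Z^a_{\rho_k}|\ge a\}.$$
The process stopped at $\rho_n$ is $D^n=Y_0+R^n\cdot X$, where $R^n=\sum_{k<n}1_{(\rho_k,\rho_{k+1}]}\widetilde G(\cdot,Z^a_{\rho_k})$. For every $p$ and $T$, with the corresponding $L$,
$$\bar p(R^n_t)\le\bar p(\widetilde G(t,0))+L(a+|D^n_{t-}|),\qquad t\le T.\tag{5.4}$$
Given $\delta$, choose $p$ with $m_T(p)<\delta$. By (5.4), the hypothesis of Lemma 5.3 holds with $a$ replaced by a large constant independent of $n$. As $\delta$ is arbitrary, $\sup_{t\le T}|D^n_t|$ is bounded in probability, uniformly in $n$. By (5.4), so is $\sup_{t\le T}\bar p(R^n_t)$ for every $p$.

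Hence, by (4.1), for each $\delta$ there is $\ell$ such that $d_T(\ell^{-1}R^n\cdot X)\le66\sqrt\delta$ for all $n$. On $\{\rho_n\le T\}$, the squared increments of $D^n$ along the times $\rho_k\wedge T$ add up to at least $na^2$. Since $d_T\le1$, Lemma 3.2(1) gives
$$\mathbb P(\rho_n\le T)\le66\sqrt\delta+10\ell^2/(na^2).$$
So $\rho_n\to\infty$ almost surely. Thus $Z^a$ is globally defined and satisfies $Z^a=Y_0+\widetilde G(\cdot,\widehat Z^a)\cdot X$, where $\widehat Z^a$ is an adapted left-continuous step process with $|\widehat Z^a-Z^a_-|\le a$.

*Step 3. Convergence and uniqueness.* For $a'\le a$, the difference $D=Z^a-Z^{a'}$ satisfies (5.2) with $2a$ in place of $a$. In Lemma 5.3, choose first $\delta$, then $p$ and $L$, then $\lambda$, and finally let $a\to0$. This shows that $(Z^a)$ is Cauchy in ucp. Its limit solves (5.3), by continuity of the integral on $\mathcal L(\widetilde K)$.

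The difference of two solutions satisfies (5.2) for every $a>0$. By the same argument it vanishes. $\square$

### 5.2 A Functional Limit Theorem

Let $\mathbb D(K)$ be the space of càdlàg paths $[0,\infty)\to K$ with the Skorokhod $J_1$ topology, and let $\Rightarrow$ denote convergence in law.

We use the following finite-dimensional theorem of Słomiński [26] and Kurtz and Protter [17, Theorem 5.4]. Let $x^n$, $n\le\infty$, be $\mathbb R^k$-valued semimartingales whose coordinates satisfy UT. Let $\zeta^n$ be initial values in $\mathbb R^m$ with $(\zeta^n,x^n)\Rightarrow(\zeta^\infty,x^\infty)$, and let $f(t,z)$ be a bounded Lipschitz matrix function. Then the solutions of $z^n=\zeta^n+f(\cdot,z^n_-)\cdot x^n$ satisfy $z^n\Rightarrow z^\infty$.

**Theorem 5.4.** *Let Assumption 5.1 hold, with $F$ and $G$ deterministic and continuous in $t$. Let $(X^n:n\le\infty)$ be uniformly good, and let $Y^n$ be the mild solution of (5.1) with noise $X^n$ and initial value $Y^n_0$. Suppose that, for all $k$ and $\phi_1,\dots,\phi_k\in\Phi$,*
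$$\big(Y_0^n,(X^n(\phi_j))_{j\le k}\big)\Rightarrow\big(Y_0^\infty,(X^\infty(\phi_j))_{j\le k}\big)\quad\text{in }K\times\mathbb D(\mathbb R^k).$$
*Then $Y^n\Rightarrow Y^\infty$ in $\mathbb D(K)$.*

*Proof.* The reduction to (5.3) preserves the hypotheses, and $z\mapsto(\pi U(t)z_t)_{t\ge0}$ is continuous between the Skorokhod spaces. It therefore suffices to prove $Z^n\Rightarrow Z^\infty$ for the solutions of (5.3). We shall approximate the coefficient near the paths of $Z^\infty$ only.

Fix $T$ and $\delta\in(0,1)$. Choose $p$ with $m_T(p)<\delta$ for all the noises, and let $L$ be the corresponding Lipschitz constant of $\widetilde G$. Choose $\lambda\ge1$ with $2e^{64L^2}\lambda^{-2}\le\delta$, and put $a=\delta/(6\lambda^2)$. Since càdlàg paths have relatively compact range on $[0,T]$, there is a finite set $C=\{z_1,\dots,z_r\}\subseteq\widetilde K$ such that
$$\mathbb P\Big(\sup_{t\le T}\operatorname{dist}(Z^\infty_t,C)>a\Big)<\delta/2.\tag{5.5}$$

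The functions $(a+\operatorname{dist}(z,C)-|z-z_j|)^+$ are bounded and Lipschitz, and their sum is at least $a$. Dividing by the sum gives a Lipschitz partition of unity $(\chi_j)$. Choose continuous piecewise linear maps $G_j:[0,\infty)\to\widetilde K\otimes\Phi$, constant after $T$, with $\bar p(G_j(t)-\widetilde G(t,z_j))\le La$ on $[0,T]$. Then $G^*(t,z)=\sum_j\chi_j(z)G_j(t)$ satisfies
$$\bar p\big(G^*(t,z)-\widetilde G(t,z)\big)\le L\big(2a+\operatorname{dist}(z,C)\big),\qquad t\le T.$$

The map $G^*$ is bounded and Lipschitz, with values in $K_0\otimes E$ for some finite-dimensional $K_0\subseteq\widetilde K$ and $E\subseteq\Phi$. The initial values are tight. So we can enlarge $K_0$ until the orthogonal projection $\pi_0$ onto it satisfies $\mathbb P(|Y^n_0-\pi_0Y^n_0|>a)<\delta/2$ for all $n\le\infty$. Let $Z^{*n}$ solve the finite-dimensional equation
$$Z^{*n}=\pi_0Y^n_0+G^*(\cdot,Z^{*n}_-)\cdot X^n.$$
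Uniform goodness gives UT for the projections of the noises. Hence $Z^{*n}\Rightarrow Z^{*\infty}$ by the theorem quoted above.

Write $D^n=Z^{*n}-Z^n=D^n_0+R^n\cdot X^n$. For $t\le T$,
$$\bar p(R^n_t)\le L\big(2a+\operatorname{dist}(Z^{*n}_{t-},C)+|D^n_{t-}|\big).\tag{5.6}$$
For $n=\infty$, outside the event in (5.5), the right side is at most $2L(2a+|D^\infty_{t-}|)$. Lemma 5.3 and (5.5) give
$$\mathbb P\Big(\sup_{t\le T}|D^\infty_t|>2\lambda a\Big)\le69\sqrt\delta,\qquad\mathbb P\Big(\sup_{t\le T}\operatorname{dist}(Z^{*\infty}_t,C)>3\lambda a\Big)\le70\sqrt\delta.$$

The functional $z\mapsto\sup_{t\le T}\operatorname{dist}(z_t,C)$ is upper semicontinuous on the Skorokhod space. By the portmanteau theorem, for large $n$,
$$\mathbb P\Big(\sup_{t\le T}\operatorname{dist}(Z^{*n}_t,C)\ge4\lambda a\Big)<71\sqrt\delta.$$
In view of (5.6), Lemma 5.3 now applies to $D^n$, with $6\lambda a$ in place of $a$ and $\delta'=72\sqrt\delta$ in place of $\delta$. Since $6\lambda^2a=\delta$, we conclude that
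$$\mathbb P\Big(\sup_{t\le T}|Z^{*n}_t-Z^n_t|>\delta\Big)\le69\sqrt{\delta'}$$
for all large $n$ and for $n=\infty$.

The Skorokhod topology has a metric bounded by $\sup_{t\le T}|z_t-z'_t|+e^{-T}$ for every $T$. As $T$ and $\delta$ were arbitrary, $Z^n\Rightarrow Z^\infty$. $\square$

**Corollary 5.5.** *Let $\Phi$ be a nuclear Fréchet space and let $X^n$, $n\le\infty$, be $\Phi'$-valued semimartingales. Then Theorem 5.4 holds with uniform goodness replaced by condition UT for each real sequence $(X^n(\phi))$.*

*Proof.* Apply Corollary 4.5. $\square$

**Example 5.6 (Invariance principle).** Let $(\xi_k)$ be independent copies of a centered cylindrical random variable for which $p(\phi)=\|\xi_1(\phi)\|_{L^2}$ is finite and continuous. Put $X^n_t=n^{-1/2}\sum_{k\le nt}\xi_k$, with its natural filtration. Let $X^\infty$ be a cylindrical Wiener process with the same covariance.

With $\Lambda_t=\lfloor nt\rfloor/n$, the inequality $|\kappa(y)-y|\le y^2$ gives $\gamma_t(\phi)\le2p(\phi)^2$. So the family is uniformly good by Theorem 4.1. Its finite-dimensional projections converge by Donsker's theorem. For a fixed deterministic initial value, Theorem 5.4 shows that the solutions driven by these cylindrical random walks converge in law in $\mathbb D(K)$ to the solution driven by $X^\infty$.

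By Example 4.2, the same conclusion holds for cylindrical Lévy processes $X^n$, $n\le\infty$, whose Fourier transforms at time $1$ are equicontinuous and converge pointwise to that of $X_1^\infty$.
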